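\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\newtheorem{lab}[prop]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Sums of even powers of regulous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rational function on $\R^n$ is $k$-regulous if it extends to a
function of class $C^k$. For $k=0$, every sum of $m$-th powers of such
functions can be rewritten with a bounded number of summands. It has
been an open question whether this remains true for $k\ge1$. We show
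that it fails for all even $m\ge4$, all $k\ge1$ and all $n\ge3$. The
obstruction lives on a toric blow-up of a single point and applies to
arbitrary summands of class $C^1$. We construct polynomials of any
prescribed length, as well as a pencil of polynomials $f_\eta$ of fixed
degree whose length has exact order $1/\eta$.
\end{abstract}

\maketitle

\section*{Introduction}

The $m$-th Pythagoras number $p_m(A)$ of a ring $A$ is the least $N$
such that every sum of $m$-th powers in $A$ is a sum of $N$ such powers.
For even $m$ and rings of real functions, it depends strongly on the
denominators that are allowed. For the field $\R(x_1,\dots,x_n)$ it is
always finite, by theorems of Pfister \cite{pf} and Becker \cite{be}.
For the polynomial ring $\R[x_1,\dots,x_n]$ it is infinite unless $n=1$
and $m=2$. This is due to Choi, Dai, Lam and Reznick \cite{cdlr} for
squares, and to Kowalczyk and Vill \cite{kv} and Kowalczyk \cite{ko} for
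higher powers.

Between these two extremes lie the rings $\RR^k(\R^n)$ of $k$-regulous
functions, that is, of rational functions of class $C^k$ \cite{fhmm}.
For $k=0$ they behave like the field: all Pythagoras numbers are finite
\cite{bk,bgk}. For $k\ge1$, Banecki and Kowalczyk \cite{bk} obtained
lower bounds from the lengths of homogeneous polynomials. It follows that
$p_m(\RR^k(\R^n))$ is unbounded as $k\to\infty$, if $n\ge3$
\cite[Sect.~2]{kv}, or if $n=2$ and $m\ge4$ \cite[Cor.~4.7]{ko}. For each
fixed $k$, however, these lower bounds are finite. Whether the numbers
themselves are finite is stated as an open question for $n\ge3$ in
\cite[Sect.~2]{kv}, and again at the end of \cite[Sect.~3]{bgk}.

We answer this question for all even exponents $m\ge4$ and all $n\ge3$.
Our results are as follows.

(1) One derivative already makes the Pythagoras number infinite:
\[
p_m(\RR^k(\R^n))=\infty\qquad\text{for all }k\ge1,\ n\ge3 .
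\]
More precisely, for every $L\ge2$ we write down a sum of $L$ $m$-th
powers in $\Z[x,y,z]$ which is not a sum of fewer $m$-th powers of $C^1$
functions in any neighbourhood of the origin (Theorem \ref{exact}). The
conclusion therefore extends to regulous varieties of dimension at least
three, and to rings of differentiable semi-algebraic functions
(Corollary \ref{rings}).

(2) In a polynomial ring, the length of a sum of $m$-th powers is bounded
in terms of its degree, by Carath\'eodory's theorem. For regulous
summands even this fails. We give a pencil of polynomials $f_\eta$ of
degree at most $(k+2)m$ whose length in $\RR^k(\R^3)$ lies between
$1/(40\eta)$ and $C/\eta$ for $0<\eta\le1$, where $C$ depends only on $m$
(Theorem \ref{pencil}).

Both lower bounds come from leading forms along the exceptional divisor
of a toric blow-up. Non-negative summands cannot cancel along a divisor
with dense real points, a fact that is used for degree bounds in
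\cite[Sect.~5]{ps}. Passing to leading forms or rescaled limits is also
the basis of lower bounds in \cite{cdlr,bk,ko}. There, the limit is a
single polynomial identity, whose length is controlled by its degree.
Here we obtain a whole family of identities in one variable, one for each
fibre of a ruling of the divisor. Each of them could be achieved with few
summands. The new point is that continuity of the first derivative forces
all of them to have the same leading coefficients.

Two cases remain open. The method does not apply to squares (see Example
\ref{squares}), and we do not decide whether $p_m(\RR^k(\R^2))$ is finite
for $k\ge1$.

\section{Lengths and regulous functions}\label{sec:prelim}

We fix notation and describe the regulous functions that will be needed.
From now on, $m\ge4$ is an even integer.

\begin{dfn}
Let $A$ be a commutative ring and $f\in A$. The \emph{length}
$\ell(f;A)$ is the least $N$ such that $f=g_1^m+\cdots+g_N^m$ with
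$g_i\in A$, and is $\infty$ if there is no such $N$. Thus $p_m(A)$ is the
supremum of all finite lengths.
\end{dfn}

\begin{lab}
A function $\R^n\to\R$ is \emph{$k$-regulous} if it is of class $C^k$ and
agrees with a regular function on a non-empty Zariski open set. For a
closed regulous set $S\subseteq\R^n$, the ring $\RR^k(S)$ consists of the
restrictions of these functions to $S$ (see \cite{fhmm,bgk}).

Let $\DD_n$ be the ring of germs of $C^1$ functions at $0\in\R^n$. Ring
homomorphisms do not increase length. So for $k\ge1$ and
$f\in\RR^k(\R^n)$ we have
\[
\ell(f;\DD_n)\ \le\ \ell(f;\RR^k(\R^n)).
\]
All our lower bounds will be proved in $\DD_n$.
\end{lab}

\begin{lab}\label{ringB}
Let $B$ be the ring of quotients $P/Q$, where $P,Q\in\R[y,z]$ are forms of
the same degree and $Q$ is positive definite. This is the ring of regular
functions on the real projective line. We write $\|\beta\|$ for the
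maximum of $|\beta|$.

Every strictly positive $\beta=P/Q\in B$ is a sum of two squares in $B$.
Indeed, $\beta=PQ/Q^2$, and the positive binary form $PQ$ is a sum of two
squares of forms of degree $\deg Q$.
\end{lab}

\begin{lem}\label{homog}
Let $K\ge1$ and $\beta\in B$. The function $\beta\cdot(y^2+z^2)^K$,
extended by zero at the origin, is $(2K-1)$-regulous on $\R^2$.
\end{lem}

\begin{proof}
Away from the origin it is regular. Its partial derivatives of order
$j\le2K-1$ are homogeneous of degree $2K-j\ge1$, so they tend to zero at
the origin. By the mean value theorem, the function is of class
$C^{2K-1}$.
\end{proof}

\section{Leading forms on a toric blow-up}\label{sec:leading}

\begin{lab}
Blow up the origin of affine $3$-space with weights $(D,1,1)$. One chart
of the resulting toric variety is
\[
x=t^DX,\qquad y=t,\qquad z=t\theta,
\]
and the exceptional divisor $t=0$ is ruled by the lines
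$\theta=\text{const}$. A polynomial vanishing to order $mD$ along this
divisor has a leading form $F(X,\theta)$. Suppose that the polynomial is a
sum of $m$-th powers of $C^1$ functions. If $D>1$, we have little control
over the summands in the direction of $\theta$. Along the lines of the
ruling, on the other hand, they become affine-linear, with slopes that do
not depend on the line.

We state this for sequences, using coordinates
$(x,w)\in\R\times\R^{n-1}$.
\end{lab}

\begin{prop}\label{limit}
Let $f=g_1^m+\cdots+g_N^m$ in $\DD_n$, and put
$c_i=\frac{\partial g_i}{\partial x}(0)$. Let $w_\nu\to0$ in $\R^{n-1}$
and $0\ne\delta_\nu\to0$ in $\R$. Assume that the limit
\[
F(X)\ =\ \lim_{\nu\to\infty}\delta_\nu^{-m}f(\delta_\nu X,w_\nu)
\]
exists in $\R$ for every $X\in\R$. Then, along a subsequence, the limits
$b_i=\lim\delta_\nu^{-1}g_i(0,w_\nu)$ exist, and
\[
F(X)\ =\ \sum_{i=1}^N(c_iX+b_i)^m .
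\]
\end{prop}

We call $F$ a \emph{leading form} of $f$. Note that the $b_i$ depend on
the sequence, while the $c_i$ do not.

\begin{proof}
Since $m$ is even, $g_i(0,w_\nu)^m\le f(0,w_\nu)$. Hence the numbers
$\delta_\nu^{-1}g_i(0,w_\nu)$ are bounded, and we may assume that they
converge. For fixed $X$ we have
\[
\frac{g_i(\delta_\nu X,w_\nu)}{\delta_\nu}
=\frac{g_i(0,w_\nu)}{\delta_\nu}
+X\int_0^1\frac{\partial g_i}{\partial x}(s\delta_\nu X,w_\nu)\,ds .
\]
The integral tends to $c_i$, because $\partial g_i/\partial x$ is
continuous at the origin. Now take $m$-th powers and sum over $i$.
\end{proof}

\begin{lab}\label{lambda}
Write a real polynomial of degree at most $m$ as
$F=\sum_{j=0}^m\binom mj\phi_j(F)\,X^{m-j}$. Then
$\phi_j((cX+b)^m)=c^{m-j}b^j$. Since $m\ge4$, we can form the linear
functional $\lambda=\phi_0-2\phi_2+\phi_4$. It satisfies
\begin{equation}\label{eq:lambda}
\lambda\bigl((cX+b)^m\bigr)\ =\ c^{m-4}(c^2-b^2)^2\ \ge\ 0,
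\end{equation}
and it vanishes on $(X+1)^m$ and $(X-1)^m$. Moreover
\begin{equation}\label{eq:two}
\lambda\bigl((X^2+1)^{m/2}\bigr)
\ =\ 1-\frac2{m-1}+\frac3{(m-1)(m-3)}\ \le\ 2 .
\end{equation}
The next lemma is a case of the classical uniqueness of short
representations of binary forms (see \cite{re}).
\end{lab}

\begin{lem}\label{subset}
If $\sum_{i=1}^N(c_iX+b_i)^m=\alpha(X+1)^m+\alpha'(X-1)^m$, then
$\alpha=\sum_{i\in I}c_i^m$ for some subset $I$ of $\{1,\dots,N\}$.
\end{lem}

\begin{proof}
Applying $\lambda$ shows that $b_i=\pm c_i$ whenever $c_i\ne0$. Applying
$\phi_0+\phi_1$ gives $2\alpha=\sum_ic_i^{m-1}(c_i+b_i)$. So we can take
$I=\{i\colon b_i=c_i\}$.
\end{proof}

\begin{example}\label{squares}
There is no such constraint for squares. For every $\alpha\in[0,1]$,
\[
\alpha(X+1)^2+(1-\alpha)(X-1)^2
=(X+2\alpha-1)^2+\bigl(2\sqrt{\alpha(1-\alpha)}\bigr)^2,
\]
and the slopes $(c_1,c_2)=(1,0)$ on the right do not depend on $\alpha$.
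\end{example}

\section{Polynomials of prescribed length}\label{sec:exact}

By the previous section, each leading form of the type in Lemma
\ref{subset} prescribes a subset sum of the same numbers
$c_1^m,\dots,c_N^m$. We now arrange for one polynomial to prescribe $L$
such sums, of very different sizes.

\begin{lab}\label{defFL}
Fix $L\ge2$. For $j=1,\dots,L$ put
\[
\pi_j=\prod_{\substack{1\le l\le L\\ l\ne j}}(z-ly),\qquad
h_j=2\pi_j-(\pi_1+\cdots+\pi_L),\qquad \mu_j=L^{m(j-1)} .
\]
On the line $z=ly$ we have $h_l=\pi_l$, and $h_j=-\pi_l$ for all $j\ne l$.
Let
\[
F_L\ =\ \sum_{j=1}^L\mu_j\,(x+h_j)^m .
\]
This is a sum of $L$ $m$-th powers in $\Z[x,y,z]$.
\end{lab}

\begin{thm}\label{exact}
We have $\ell(F_L;\DD_3)=L$.
\end{thm}

\begin{proof}
Assume that $F_L=g_1^m+\cdots+g_N^m$ in $\DD_3$ with $N<L$, and let
$c_i=\frac{\partial g_i}{\partial x}(0)$. Fix $l\in\{1,\dots,L\}$, and put
$w_\nu=(1/\nu,\,l/\nu)$ and $\delta_\nu=\pi_l(w_\nu)$. Then
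$0\ne\delta_\nu\to0$, and for every $\nu$ we have
\[
\delta_\nu^{-m}F_L(\delta_\nu X,w_\nu)
\ =\ \mu_l\,(X+1)^m+\Bigl(\sum_{j\ne l}\mu_j\Bigr)(X-1)^m .
\]
By Proposition \ref{limit} and Lemma \ref{subset}, $\mu_l$ is a sum of at
most $N$ of the non-negative numbers $c_i^m$. The largest of these
summands lies in the interval $(\mu_l/L,\,\mu_l]$. For $l=1,\dots,L$ these
intervals are pairwise disjoint. Hence $N\ge L$, a contradiction.
\end{proof}

\begin{cor}\label{rings}
Let $S\subseteq\R^n$ be a semi-algebraic set of dimension at least three.
Let $A$ be a ring of functions on $S$ which contains the polynomials, and
whose elements are restrictions of $C^1$ functions defined near $S$. Then
every positive integer is the length of an element of $A$, so that
$p_m(A)=\infty$.

In particular, $p_m(\RR^k(S))=\infty$ for every $k\ge1$ and every closed
regulous set $S$ of dimension at least three, such as $S=\R^n$ with
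$n\ge3$.
\end{cor}

\begin{proof}
The set $S$ contains a three-dimensional $C^1$ submanifold $W$. After a
translation and a permutation of the coordinates, we may assume that
$0\in W$ and that $x_1,x_2,x_3$ are local coordinates of $W$ at $0$.
Restriction to $W$ is a homomorphism $A\to\DD_3$ which sends
$F_L(x_1,x_2,x_3)$ to $F_L$. So this element has length at least $L$ in
$A$, by Theorem \ref{exact}, and length at most $L$ by its definition.
Finally, $1$ has length one.
\end{proof}

The corollary applies equally to the ring of semi-algebraic $C^k$
functions on $\R^n$, for $k\ge1$ and $n\ge3$. If oscillating functions are
admitted, two variables suffice.

\begin{cor}\label{smooth}
For $1\le k\le\infty$ we have $p_m(C^k(\R^2))=\infty$.
\end{cor}

\begin{proof}
Choose real trigonometric polynomials $\tau_1,\dots,\tau_L$ of period $L$
such that $\tau_j(j)=1$, and $\tau_j(l)=-1$ for all integers
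$l\not\equiv j$ modulo $L$. In \ref{defFL}, replace $h_j$ by the smooth
function $e^{-1/y^2}\tau_j(1/y)$. The proof of Theorem \ref{exact} then
applies with $w_\nu=1/(l+\nu L)$ and $\delta_\nu=e^{-1/w_\nu^2}$.
\end{proof}

\begin{rem}
The class $C^1$ in Theorem \ref{exact} cannot be replaced by the class of
locally Lipschitz functions. Indeed, $F_L^{1/m}$ is a norm of a polynomial
map. So $F_L$ is a single $m$-th power of a locally Lipschitz
semi-algebraic function.
\end{rem}

\section{Power sums on the projective line}\label{sec:powersums}

The upper bound in the next section requires identities between rational
functions in which the slopes are constant. For this we have to prescribe
the first $m$ power sums of a list of elements of $B$, a function field
version of the Hilbert--Kamke problem. We reduce it to linear equations by
repeated averaging over circles, in the manner of Hilbert's solution of
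Waring's problem \cite{hi}.

\begin{dfn}
A polynomial in $B[X]$ is a \emph{special sum of $N$ terms} if it has the
form $\sum_{i=1}^N(c_iX+\beta_i)^m$ with $c_i\in\R$ and $\beta_i\in B$.
\end{dfn}

A positive real multiple of a special sum is a special sum with the same
number of terms.

\begin{lem}\label{halve}
Let $q\le m$ be a power of two. There are an integer $n_q\ge1$, a real
number $\epsilon_q>0$ and polynomials $M_{q,0},\dots,M_{q,m}\in\R[T]$ with
the following properties.
\begin{itemize}
\item[(a)] $\deg M_{q,l}\le l/q$, with equality if $q$ divides $l$.
\item[(b)] For every $\tau\in B$ with $\|\tau\|\le\epsilon_q$ there are
$\xi_1,\dots,\xi_{n_q}\in B$ such that
\[
\frac1{n_q}\sum_{\nu=1}^{n_q}\xi_\nu^{\,l}\ =\ M_{q,l}(\tau)
\qquad(l=0,\dots,m).
\]
\end{itemize}
\end{lem}

\begin{proof}
For $q=1$ take $n_1=\epsilon_1=1$, $M_{1,l}=T^l$ and $\xi_1=\tau$. Assume
that the lemma holds for $q$, and that $2q\le m$. Let $\Lambda$ be the
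linear operator on $\R[T]$ given by
\[
\Lambda(T^j)=0\ \ (j\text{ odd}),\qquad
\Lambda(T^j)=2^{-j}\binom j{j/2}
\Bigl(T+\frac{\epsilon_q^2}2\Bigr)^{j/2}\ \ (j\text{ even}).
\]
Put $M_{2q,l}=\Lambda(M_{q,l})$, $\epsilon_{2q}=\epsilon_q^2/4$ and
$n_{2q}=(m+1)n_q$. We have $\deg\Lambda(M)\le\frac12\deg M$, with equality
if $\deg M$ is even. This gives (a).

Let $\|\tau\|\le\epsilon_{2q}$. By \ref{ringB} we can write
$\tau+\epsilon_q^2/2=\sigma^2+\sigma'^2$ with $\sigma,\sigma'\in B$. The
elements
\[
\tau_s=\sigma\cos\frac{2\pi s}{m+1}+\sigma'\sin\frac{2\pi s}{m+1}
\qquad(s=0,\dots,m)
\]
of $B$ satisfy $\|\tau_s\|\le\epsilon_q$. The mean of a trigonometric
polynomial of degree at most $m$ over $m+1$ equally spaced points equals
its mean over the circle. Hence
\[
\frac1{m+1}\sum_{s=0}^mM(\tau_s)\ =\ \Lambda(M)(\tau)
\]
whenever $\deg M\le m$. Now apply (b) for $q$ to each $\tau_s$, and
concatenate the resulting lists.
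\end{proof}

\begin{prop}\label{absorb}
There are $G\in\R[X]$ of degree $m$, $\epsilon>0$ and $N_0\ge1$, depending
only on $m$, with the following property. Whenever $e_1,\dots,e_m\in B$
satisfy $\|e_j\|\le\epsilon$, the polynomial
\[
G+e_1X^{m-1}+\cdots+e_m
\]
is a special sum of $N_0$ terms.
\end{prop}

\begin{proof}
Let $q\le m$ be a power of two, and let $u\in\R$. Put
\[
P_{q,j}(u,T)=\sum_{l=0}^j\binom jl u^{j-l}M_{q,l}(T),\qquad
H_{q,u}(T)=\sum_{j=0}^m\binom mjP_{q,j}(u,T)\,X^{m-j}.
\]
If $\tau\in B$ and $\|\tau\|\le\epsilon_q$, then
$H_{q,u}(\tau)=\frac1{n_q}\sum_\nu(X+u+\xi_\nu)^m$ is a special sum of
$n_q$ terms, by Lemma \ref{halve}(b).

Let $J_q=\{j\colon q\le j<2q,\ j\le m\}$ and $r_q=|J_q|$. By Lemma
\ref{halve}(a), $P_{q,j}$ does not depend on $T$ for $j<q$. For $j\in J_q$
it has the form
\[
P_{q,j}(u,T)\ =\ P_{q,j}(u,0)+v_j(u)\,T,
\]
where $v_j\in\R[u]$ has degree exactly $j-q$, because $\deg M_{q,q}=1$. So
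the square matrix $(v_j(u))$, with $j\in J_q$ and $u=1,\dots,r_q$, is
invertible.

Put $G=\sum_q\sum_{u=1}^{r_q}H_{q,u}(0)$, and consider the equation
\[
\sum_q\sum_{u=1}^{r_q}H_{q,u}(T_{q,u})\ =\ G+e_1X^{m-1}+\cdots+e_m
\]
in the unknowns $T_{q,u}$. The coefficients of $X^m$ agree. For $j\in J_q$,
the coefficient of $X^{m-j}$ on the left does not involve the $T_{q',u}$
with $q'>q$, and it is affine-linear in the $T_{q,u}$. The linear part is
the above matrix, up to non-zero factors in its rows. Since the sets $J_q$
partition $\{1,\dots,m\}$, we can solve successively for $q=1,2,4,\dots$

This expresses each $T_{q,u}$ as a real polynomial in $e_1,\dots,e_m$
without constant term. So $T_{q,u}\in B$, and $\|T_{q,u}\|\le\epsilon_q$ if
$\epsilon$ is small enough. The assertion follows with
$N_0=\sum_qr_qn_q$.
\end{proof}

\section{Length in fixed degree}\label{sec:pencil}

The degree of $F_L$ grows with $L$. To keep the degree fixed, we let the
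number $\alpha$ in Lemma \ref{subset} vary continuously along the ruling.
Then the summands have to pass from $X-1$ to $X+1$, and only those with a
small slope can do so.

\begin{lab}\label{deff}
Fix $K\ge1$, and put $h=(y^2+z^2)^K$ and $a=yz/(y^2+z^2)\in B$. The values
of $a$ fill the interval $[-\frac12,\frac12]$. For $\eta\ge0$ let
\[
\Phi_\eta\ =\ \frac{1+a}2\,(X+1)^m+\frac{1-a}2\,(X-1)^m
+\eta\,(X^2+1)^{m/2}\ \in\ B[X],
\]
and let $f_\eta=h^m\,\Phi_\eta(x/h)$. Since $ah$ is a polynomial and $a$
does not occur in the coefficient of $X^m$, we see that $f_\eta$ is a
polynomial in $x,y,z$. Its degree is $2Km$.
\end{lab}

\begin{example}
For $m=4$ and $K=1$, writing $h=y^2+z^2$, we get the pencil of octics
\[
f_\eta\ =\ x^4+4x^3yz+6x^2h^2+4xyzh^2+h^4+\eta\,(x^2+h^2)^2 .
\]
\end{example}

\begin{thm}\label{pencil}
There is a constant $C$, depending only on $m$, such that
\[
\frac1{40\eta}\ \le\ \ell(f_\eta;\DD_3)
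\ \le\ \ell\bigl(f_\eta;\RR^{2K-1}(\R^3)\bigr)\ \le\ \frac C\eta
\]
for $0<\eta\le1$. The polynomial $f_0$ is not a sum of $m$-th powers in
$\DD_3$.
\end{thm}

\begin{proof}
\emph{Lower bound.} Let $\eta\ge0$, let $f_\eta=g_1^m+\cdots+g_N^m$ in
$\DD_3$, and put $c_i=\frac{\partial g_i}{\partial x}(0)$. Consider any
sequence $0\ne w_\nu\to0$ in $\R^2$ for which $a(w_\nu)$ converges, say to
$a_0$, and put $\delta_\nu=h(w_\nu)$. The corresponding leading form of
$f_\eta$ is $\Phi_\eta$ with $a$ replaced by $a_0$. By Proposition
\ref{limit} it equals $\sum_i(c_iX+b_i)^m$. Applying $\phi_0$, $\phi_1$ and
$\lambda$, and using \eqref{eq:lambda} and \eqref{eq:two}, we get
\begin{equation}\label{eq:moments}
\sum_ic_i^m=1+\eta,\qquad \sum_ic_i^{m-1}b_i=a_0,\qquad
\sum_ic_i^{m-4}(c_i^2-b_i^2)^2\le2\eta .
\end{equation}

Call the index $i$ \emph{heavy} if $c_i^m>2\eta$, and \emph{light}
otherwise. If $i$ is heavy, then $g_i(0,w)\ne0$ for all small $w\ne0$.
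Otherwise we could choose the $w_\nu$ among the zeros of $g_i(0,\cdot)$.
This would give $b_i=0$, contradicting the inequality in
\eqref{eq:moments}. Since a punctured disc is connected, $g_i(0,\cdot)$ has
constant sign near the origin.

Now take the two sequences $w_\nu=(1/\nu,\pm1/\nu)$, for which
$a_0=\pm\frac12$, and denote the limits $b_i$ by $b_i^\pm$. For the rest of
the argument we only consider indices with $c_i\ne0$, and we put
$t_i^\pm=b_i^\pm/c_i$ and $d_i^\pm=\bigl||t_i^\pm|-1\bigr|$. Since
$d_i^\pm\le|(t_i^\pm)^2-1|$, the Cauchy--Schwarz inequality and
\eqref{eq:moments} give
\[
\sum_ic_i^m\,d_i^\pm\ \le\ \sqrt{2\eta(1+\eta)} .
\]
For every $i$ we have $|t_i^+-t_i^-|\le2+d_i^++d_i^-$. If $i$ is heavy,
then $t_i^+t_i^-\ge0$, and so $|t_i^+-t_i^-|\le d_i^++d_i^-$. Therefore
\[
1\ =\ \sum_ic_i^m(t_i^+-t_i^-)
\ \le\ 2\sum_{i\text{ light}}c_i^m+2\sqrt{2\eta(1+\eta)}
\ \le\ 4N\eta+2\sqrt{2\eta(1+\eta)} .
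\]
For $\eta=0$ this is a contradiction. For $0<\eta\le1/40$ the last term is
at most $\frac12$, whence $N\ge1/(8\eta)$. For $\eta>1/40$ we have
$N\ge1>1/(40\eta)$.

\smallskip
\emph{Upper bound.} It suffices to show that $\Phi_\eta$ is a special sum
of at most $C/\eta$ terms. Indeed, $\Phi_\eta=\sum_i(c_iX+\beta_i)^m$
implies $f_\eta=\sum_i(c_ix+\beta_ih)^m$, and the functions $c_ix+\beta_ih$
are $(2K-1)$-regulous by Lemma \ref{homog}.

Let $G$, $\epsilon$ and $N_0$ be as in Proposition \ref{absorb}. The $m+1$
polynomials
\[
\Bigl(X\cos\frac{\pi s}{m+1}+\sin\frac{\pi s}{m+1}\Bigr)^m
\qquad(s=0,\dots,m)
\]
form a basis of the real polynomials of degree at most $m$, and their sum
is a positive multiple of $(X^2+1)^{m/2}$. Hence there is $\kappa>0$,
depending only on $m$, such that $(X^2+1)^{m/2}-\kappa G$ is a positive
linear combination of them. In particular it is a special sum of $m+1$
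terms.

Let $n=\lceil3\cdot2^m/(\epsilon\kappa\eta)\rceil$ and $p=n(1+a)/2$.
Consider the continuous functions
\[
\gamma_i\ =\ \max\bigl\{-1,\ \min\{1,\ 2(p-i)+1\}\bigr\}
\qquad(i=1,\dots,n)
\]
of $a\in[-\frac12,\frac12]$. We have $\gamma_i=1$ for
$i\le\lfloor p\rfloor$ and $\gamma_i=-1$ for $i\ge\lfloor p\rfloor+2$, and
the remaining one lies in $[-1,1]$. So $\sum_i\gamma_i^j$ differs from
$p+(-1)^j(n-p)$ by at most $2$. Approximating the $\gamma_i$ uniformly by
polynomials in $a$, we find $\beta_1,\dots,\beta_n\in B$ with
\[
\Bigl\|\frac1n\sum_{i=1}^n\beta_i^{\,j}
-\frac{1+a}2-(-1)^j\,\frac{1-a}2\Bigr\|\ \le\ \frac3n
\qquad(j=1,\dots,m).
\]
Consequently $E=\Phi_0-\frac1n\sum_i(X+\beta_i)^m$ has degree at most
$m-1$, and its coefficients have norm at most
$3\cdot2^m/n\le\epsilon\kappa\eta$. Now
\[
\Phi_\eta\ =\ \frac1n\sum_{i=1}^n(X+\beta_i)^m
+\kappa\eta\Bigl(G+\frac E{\kappa\eta}\Bigr)
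+\eta\Bigl((X^2+1)^{m/2}-\kappa G\Bigr).
\]
By Proposition \ref{absorb}, this is a special sum of $n+N_0+m+1$ terms.
Since $\eta\le1$, this number is at most $C/\eta$ for a constant $C$
depending only on $m$.
\end{proof}

Taking $K=\lfloor k/2\rfloor+1$, we obtain:

\begin{cor}
Let $k\ge1$. The polynomials of degree at most $(k+2)m$ that are sums of
$m$-th powers in $\RR^k(\R^3)$ have unbounded length in this ring. The
convex cone that they form is not closed.\qed
\end{cor}

The order of differentiability in Theorem \ref{pencil} is the best
possible for this pencil.

\begin{cor}
For all sufficiently small $\eta>0$, the polynomial $f_\eta$ is a sum of
$m$-th powers of $(2K-1)$-regulous functions, but not of germs of class
$C^{2K}$ at the origin.
\end{cor}

\begin{proof}
Suppose that $f_\eta=\sum_ig_i^m$ with germs $g_i$ of class $C^{2K}$. Then
$g_i(0,y,z)=O(h)$. By Taylor's formula, $g_i(0,y,z)=b_i(y,z)+o(h)$ with
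forms $b_i$ of degree $2K$. Applying Proposition \ref{limit} along each ray
in the $(y,z)$-plane gives the polynomial identity
$f_\eta=\sum_i(c_ix+b_i)^m$. By Carath\'eodory's theorem, $f_\eta$ is then
a sum of at most $d$ $m$-th powers of polynomials, where $d$ is the
dimension of the space of polynomials in $x,y,z$ of degree at most $2Km$.
So $\eta\ge1/(40d)$, by Theorem \ref{pencil}.
\end{proof}

\begin{rem}
Once the number of summands and the degrees of their numerators and
denominators are fixed, being a sum of $m$-th powers of $k$-regulous
functions is a first order condition on the coefficients. By the Tarski
principle, our lower bounds therefore hold for $k$-regulous functions,
$k\ge1$, over every real closed field. In particular, if $\eta>0$ is
infinitesimal, then $f_\eta$ is not a sum of $m$-th powers of such
functions at all. Prestel \cite{pr} found a similar failure of transfer for
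sums of even powers of rational functions in one variable. In his case the
degrees of the summands are unbounded, while their number stays bounded by
\cite{be}.
\end{rem}

\end{document}
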